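\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\bL{\mathbf{\Lambda}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The critical ellipticity ratio]{The critical ellipticity ratio for time fractional equations with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

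\begin{abstract}
We study second-order equations with a Caputo derivative of order $\alpha\in(0,2)$ whose coefficients are only measurable in time. Their solvability in weighted Sobolev--Zygmund spaces is governed by a number $\Theta(\alpha)\in(1,\infty]$, which is independent of the dimension, the exponents, and the weight. If the ellipticity ratio is below $\Theta(\alpha)$, existence, uniqueness, and the partial Schauder estimate hold. At the ratio $\Theta(\alpha)$ solvability can fail, and above it there may be no solution of any finite order of spatial regularity, even for a free term that is entire in space. The threshold is finite exactly when $\alpha>1$. We show that $\Theta(\alpha)^{\alpha-1}\to2$ as $\alpha\downarrow1$ and that $\Theta(\alpha)-1\sim\pi^2(2-\alpha)/2$ as $\alpha\uparrow2$. For coefficients independent of space, the same threshold governs the weighted $L_p(L_q)$ theory.
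\end{abstract}

\maketitle

\section{Introduction}

A basic feature of parabolic regularity theory is that it asks for no smoothness of the coefficients in time; see, for instance, the partial Schauder estimates in \cite{Br,Kr,CR1}. The wave equation behaves in the opposite way. Colombini, De Giorgi, and Spagnolo \cite{CDS} showed that $u_{tt}=a(t)u_{xx}$ can be ill-posed in $C^\infty$ for a positive H\"older continuous $a$. The equation
\begin{equation}\label{eq}
\partial_t^\alpha u=\cL u+f,\qquad \cL u:=a_{ij}(t,x)D_{ij}u+b_i(t,x)D_iu+c(t,x)u,
\end{equation}
on $(0,T)\times\bR^d$, with a Caputo derivative of order $\alpha\in(0,2)$ and zero initial data, passes from one type to the other.

For $\alpha\in(0,1)$, Choi and Ryu \cite{CR} recently proved the unique solvability of \eqref{eq} together with the estimate
\begin{equation}\label{introest}
\|\partial_t^\alpha u\|_{L_p(\omega dt;\Lambda^\gamma)}+\|u\|_{L_p(\omega dt;\Lambda^{\gamma+2})}\le N\|f\|_{L_p(\omega dt;\Lambda^\gamma)}.
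\end{equation}
Here $\Lambda^\gamma$ is the H\"older--Zygmund space, $\omega$ is a Muckenhoupt weight, $\nu I\le(a_{ij})\le KI$, and the coefficients are bounded and strongly measurable in time with values in $\Lambda^\gamma$. Their proof rests on a frequency localized maximum principle and on the comparison principle for $\partial_t^\alpha$. The latter is lost for $\alpha>1$, since the Mittag-Leffler kernel then changes sign.

The purpose of this paper is to settle the problem on the whole range $\alpha\in(0,2)$. The direct extension of the theorem in \cite{CR} turns out to be false for every $\alpha\in(1,2)$, and we find the exact condition under which it is true. Let $\Theta(\alpha)$ be the infimum of all $\theta$ for which the scalar equation
\[
\cD^\alpha y+a(t)y=0,\qquad t\in\bR,
\]
has a nonzero bounded solution for some measurable $a$ with $1\le a\le\theta$, where $\cD^\alpha$ is the fractional derivative on the line. Our main result (Theorems \ref{thm_main} and \ref{thm_sharp}) is that
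\begin{center}
\emph{\eqref{eq} is solvable, with \eqref{introest}, for all coefficients with ellipticity\\ constants $\nu,K$ if and only if $K/\nu<\Theta(\alpha)$.}
\end{center}
For sufficiency it is enough to restrict the oscillation in time at each fixed $x$, and strong measurability is not needed. When $K/\nu>\Theta(\alpha)$, infinitely many derivatives can be lost.

We have $\Theta(\alpha)=\infty$ for $\alpha\le1$, so the solvability theorem of \cite{CR} is included. For $\alpha\in(1,2)$ we do not have a closed formula, but Theorem \ref{thm_theta} shows that $1<\Theta(\alpha)<\infty$ and gives the sharp asymptotics
\[
\log\Theta(\alpha)\sim\frac{\log2}{\alpha-1}\quad(\alpha\downarrow1),\qquad
\log\Theta(\alpha)\sim\frac{\pi^2}{2}(2-\alpha)\quad(\alpha\uparrow2).
\]

Let us compare this with the Sobolev theory. For $\alpha<1$, Dong and Kim \cite{DK19,DK21} allowed coefficients that are measurable in time. For $\alpha\in(1,2)$, Kim, Kim, and Lim \cite{KKL} assumed piecewise continuity in time, and Huang and Yamamoto \cite{HY} treated Lipschitz coefficients on bounded domains. Dong and Liu \cite{DL} assumed small mean oscillation in both $t$ and $x$, and noted that the positivity used in \cite{DK19} is unavailable for $\alpha>1$. We show that in this range a restriction on the behavior in time is necessary, also for $L_p(L_q)$ estimates. We know of no earlier counterexample or threshold of this kind.

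Our proof goes through fundamental solutions. Whether \eqref{introest} can be obtained in this way for coefficients measurable in time was left open in \cite{CR}. Below the threshold, we bound the Green function of $\partial_t^\alpha+a(t)$ by a decreasing integrable kernel. The resolvent identity transfers this bound to all derivatives in the frequency variable, and so to the dyadic pieces of the fundamental solution. Above the threshold, a feedback built from a solution of the adjoint equation produces exponential growth.

Several ideas come from elsewhere. Deriving uniform estimates from a Liouville property is the method of limit equations (see \cite{Ku}), and the passage from invertibility to off-diagonal decay is in the spirit of \cite{Ja}. The cotangent bound in \eqref{bounds} is the circle criterion of control theory \cite{Za}. Lemma \ref{lem_growth} is an analogue, for equations with memory, of the strict monotonicity of growth rates of linear inclusions \cite{Wi}. Placing resonances at different frequencies on consecutive time intervals goes back to \cite{CDS}. The localization in space follows \cite{CR}.

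Section \ref{sec_main} contains the definitions and statements. The scalar equation is studied in Section \ref{sec_scalar}, and the a priori estimate is derived in Section \ref{sec_apriori}. Sections \ref{sec_solv} and \ref{sec_sharp} prove solvability and its failure, respectively.

Repeated indices are summed, $A=(a_{ij})$, and $\cF$ is the Fourier transform. We write $\|\cdot\|_q$ for the norm of $L_q$. Functions on $(0,T)$ are extended by zero. The letter $N$ denotes constants that may vary between occurrences.

\section{Main results}\label{sec_main}

\subsection{Preliminaries}
Fix a smooth even function $\Psi\ge0$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{k\in\mathbb Z}\Psi(2^{-k}\xi)=1$ for $\xi\ne0$. For $k\ge1$ let $\Delta_k$ be the Fourier multiplier with symbol $\Psi(2^{-k}\xi)$, and let $\Delta_0=1-\sum_{k\ge1}\Delta_k$. The space $\Lambda^\gamma=B^\gamma_{\infty,\infty}(\bR^d)$, $\gamma\in\bR$, has the norm
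\[
\|h\|_{\Lambda^\gamma}=\sup_{k\ge0}2^{k\gamma}\|\Delta_kh\|_\infty .
\]

Throughout, $T\in(0,\infty)$, $p\in(1,\infty]$, and $\omega\in A_p(\bR)$ with $[\omega]_{A_p}\le K_0$; for $p=\infty$ we take $\omega\equiv1$. The centered maximal operator $\bM$ on $\bR$ is bounded on $L_p(\omega dt)$. For a nonincreasing $\kappa\ge0$ on $(0,\infty)$ it satisfies
\begin{equation}\label{max}
\int_0^t\kappa(t-s)|F(s)|\,ds\le2\|\kappa\|_1\,\bM F(t).
\end{equation}
See \cite{Gr} for these facts.

For $\gamma>0$, let $\bL^\gamma_{p,\omega}(T)$ be the Banach space of jointly measurable functions $u$ on $(0,T)\times\bR^d$ such that $t\mapsto\|u(t,\cdot)\|_{\Lambda^\gamma}$ belongs to $L_p((0,T),\omega dt)$. The strongly measurable elements form a closed subspace, which is the space used in \cite{CR}. Put
\[
I^\alpha g(t,x)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}g(s,x)\,ds .
\]
For $\mu>0$, the function $t^{\alpha-1}e^{-\mu t}$ has a nonincreasing majorant with integral $N(\alpha)\mu^{-\alpha}$. Hence \eqref{max} gives
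\begin{equation}\label{Ialpha}
\|e^{-\mu t}I^\alpha g\|_{\bL^\gamma_{p,\omega}(T)}\le N(\alpha,p,K_0)\mu^{-\alpha}\|e^{-\mu t}g\|_{\bL^\gamma_{p,\omega}(T)}.
\end{equation}
The operator $I^\alpha$ is injective, and we write $\partial_t^\alpha u=g$ when $u=I^\alpha g$. This encodes the initial conditions $u(0)=0$ and, if $\alpha>1$, $u_t(0)=0$. Let $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$ consist of all $u\in\bL^{\gamma+2}_{p,\omega}(T)$ with $\partial_t^\alpha u\in\bL^\gamma_{p,\omega}(T)$, normed by the sum of the two norms. It is complete by \eqref{Ialpha}. For $\alpha<1$, its elements with $u$ and $\partial^\alpha_tu$ strongly measurable form the solution space of \cite{CR}.

We turn to scalar equations. For kernels $F,G$ on $\{s<t\}$, write
\[
(F\circ aG)(t,s)=\int_s^tF(t,\tau)a(\tau)G(\tau,s)\,d\tau .
\]
If $a$ is bounded and measurable, the solution of $\partial_t^\alpha y+ay=h$ is $y(t)=\int_0^tG_a(t,s)h(s)\,ds$, with the Green function
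\begin{equation}\label{series}
G_a=\sum_{n\ge0}(-1)^nG^{(n)},\qquad G^{(0)}(t,s)=\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)},\qquad G^{(n+1)}=G^{(0)}\circ aG^{(n)}.
\end{equation}
Here $|G^{(n)}(t,s)|\le\|a\|_\infty^n(t-s)^{(n+1)\alpha-1}/\Gamma((n+1)\alpha)$. Any two coefficients are related by the resolvent identity
\begin{equation}\label{res}
G_a=G_{a'}+G_{a'}\circ(a'-a)G_a .
\end{equation}

For $\phi\in C_c^\infty(\bR)$, define $\cD^\alpha\phi$ by the Fourier multiplier $(i\tau)^\alpha$. This function is integrable and vanishes to the left of $\operatorname{supp}\phi$. To the right of the support, for $\alpha\neq1$,
\begin{equation}\label{tail}
\cD^\alpha\phi(t)=\frac1{\Gamma(-\alpha)}\int(t-s)^{-1-\alpha}\phi(s)\,ds .
\end{equation}
For bounded $y,h$ on $(-\infty,S)$, $S\le\infty$, the equation $\cD^\alpha y=h$ means that $y*\cD^\alpha\phi=h*\phi$ on $(-\infty,S)$ for all $\phi\in C_c^\infty((0,\infty))$.

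\subsection{Statements of the main results}

\begin{definition}
Let $\alpha\in(0,2)$. A number $\theta\ge1$ is \emph{resonant} if there are a measurable $a:\bR\to[1,\theta]$ and a bounded real $y\not\equiv0$ such that
\begin{equation}\label{ode}
\cD^\alpha y+ay=0
\end{equation}
on $\bR$. The \emph{critical ratio} $\Theta(\alpha)$ is the infimum of the resonant numbers, with $\inf\emptyset=\infty$.
\end{definition}

Dilating time replaces $[1,\theta]$ by $[m,m\theta]$ for any $m>0$. We use this freely. For $t>0$ set
\[
\kappa(t)=\begin{cases}\min\{t^{\alpha-1},t^{-1-\alpha}\},&0<\alpha\le1,\\ (1+t)^{-(1+\alpha)/2},&1<\alpha<2.\end{cases}
\]
This function is nonincreasing and integrable, and
\begin{equation}\label{kk}
\kappa*\kappa(t)\le2\|\kappa\|_1\kappa(t/2)\le N\kappa(t).
\end{equation}

\begin{proposition}\label{prop_green}
Let $\alpha\in(0,2)$ and $1\le\theta<\Theta(\alpha)$. There is $N=N(\alpha,\theta)$ such that, for all $S\le\infty$, $m>0$, and measurable $a:(0,S)\to[m,m\theta]$,
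\[
|G_a(t,s)|\le Nm^{1/\alpha-1}\kappa\big(m^{1/\alpha}(t-s)\big),\qquad0\le s<t<S.
\]
\end{proposition}

\begin{theorem}[The critical ratio]\label{thm_theta}
(i) If $\alpha\in(0,1]$, then $\Theta(\alpha)=\infty$.

(ii) If $\alpha\in(1,2)$, then $\Theta(\alpha)$ is itself resonant, and
\begin{equation}\label{bounds}
\max\left\{\cot^2\frac{\pi(\alpha-1)}4,\ \frac{2^{1/(\alpha-1)}}{200}\right\}\le\Theta(\alpha)\le\frac{220}{(\alpha-1)^2}\,2^{1/(\alpha-1)}.
\end{equation}
In particular, $1<\Theta(\alpha)<\infty$, and $\Theta(\alpha)^{\alpha-1}\to2$ as $\alpha\downarrow1$.

(iii) As $\alpha\uparrow2$, we have $\Theta(\alpha)=1+\frac{\pi^2}2(2-\alpha)+O((2-\alpha)^2)$.
\end{theorem}

The coefficients of \eqref{eq} are jointly measurable and subject to the following conditions.

\begin{assumption}[$\gamma,\theta$]\label{ass}
\leavevmode
\begin{enumerate}
\item $A(t,x)$ is symmetric and $\nu I\le A(t,x)\le KI$, where $\nu>0$.
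\item For every $t$, the $\Lambda^\gamma$ norms of $a_{ij}(t,\cdot)$, $b_i(t,\cdot)$, and $c(t,\cdot)$ are at most $K_1$.
\item There is a partition $0=T_0<\dots<T_{n_0}=T$ such that $A(t,x)\le\theta A(s,x)$ for all $x$ whenever $t$ and $s$ lie in the same interval $(T_{j-1},T_j)$.
\end{enumerate}
\end{assumption}

Condition (3) always holds with $\theta=K/\nu$ and $n_0=1$. If $A$ is piecewise uniformly continuous in $t$, uniformly in $x$, then (3) holds with every $\theta>1$.

\begin{theorem}\label{thm_main}
Let $\alpha\in(0,2)$ and $\gamma>0$, and let Assumption \ref{ass} hold with $\theta<\Theta(\alpha)$.

(i) For every $f\in\bL^\gamma_{p,\omega}(T)$, equation \eqref{eq} has exactly one solution in $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$, and
\begin{equation}\label{est}
\|\partial_t^\alpha u\|_{\bL^\gamma_{p,\omega}(T)}+\|u\|_{\bL^{\gamma+2}_{p,\omega}(T)}\le N\|f\|_{\bL^\gamma_{p,\omega}(T)},
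\end{equation}
where $N=N(d,\alpha,\gamma,p,K_0,\nu,K,K_1,\theta,n_0,T)$. If the coefficients and $f$ are strongly measurable in $\Lambda^\gamma$, then $u$ and $\partial_t^\alpha u$ are strongly measurable in $\Lambda^{\gamma+2}$ and $\Lambda^\gamma$, respectively.

(ii) Suppose also that $A=A(t)$, $b_i=c=0$, and $p,q\in(1,\infty)$. For every $f\in L_p((0,T),\omega dt;L_q(\bR^d))$, equation \eqref{eq} has exactly one solution in $L_p((0,T),\omega dt;W^2_q(\bR^d))$, and, with $N$ independent of $f$,
\begin{equation}\label{estq}
\|\partial_t^\alpha u\|_{L_p(\omega dt;L_q)}+\|u\|_{L_p(\omega dt;W_q^2)}\le N\|f\|_{L_p(\omega dt;L_q)}.
\end{equation}
\end{theorem}

\begin{remark}
For $\alpha\le1$, condition (3) is no restriction. Even for $\alpha<1$, part (i) covers coefficients excluded in \cite{CR}. An example is the smooth function $2+\cos(tx_1)$. Its values at distinct positive times are at distance at least $1$ in $L_\infty(\bR^d)$, so it is not strongly measurable in $\Lambda^\gamma$.
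\end{remark}

The next theorem shows that the threshold cannot be improved, already for
\begin{equation}\label{model}
\partial_t^\alpha u=a(t)\Delta u+f.
\end{equation}

\begin{theorem}\label{thm_sharp}
Let $\alpha\in(1,2)$ and $d\ge1$.

(i) There is a measurable $a:(0,T)\to[1,\Theta(\alpha)]$ with the following property. For all $\gamma>0$, $p$, and $\omega$, there is a strongly measurable $f\in\bL^\gamma_{p,\omega}(T)$ for which \eqref{model} has no solution in $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$. For the same $a$, the estimate \eqref{estq} fails for all $p,q\in(1,\infty)$ and all $\omega\in A_p(\bR)$.

(ii) Let $\theta>\Theta(\alpha)$. There are a measurable $a:(0,T)\to[1,\theta]$ and a measurable $f$, entire in $x$ and bounded on $(0,T)\times\{|\im x|\le R\}$ for every $R$, with the following property. For no $T'\in(0,T]$ and $\sigma\in\bR$ is there a weakly measurable $u:(0,T')\to\mathcal S'(\bR^d)$ with
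\[
u=I^\alpha(a\Delta u+f),\qquad\int_0^{T'}\|u(t)\|_{\Lambda^\sigma}\,dt<\infty .
\]
\end{theorem}

\section{The critical ratio}\label{sec_scalar}

\subsection{Auxiliary results}
For a constant $m>0$ we have $G_m(t,s)=r_m(t-s)$, where $r_m(t)=t^{\alpha-1}E_{\alpha,\alpha}(-mt^\alpha)1_{t>0}$ has Laplace transform $(s^\alpha+m)^{-1}$. Write $r=r_1$. We use the following classical facts; see \cite[Section 3]{GM}. For all $\alpha\in(0,2)$,
\begin{equation}\label{rbound}
|r(t)|\le N\min\{t^{\alpha-1},t^{-1-\alpha}\},\qquad\int r_m=1/m .
\end{equation}
If $\alpha\le1$, then $r_m\ge0$. If $1<\alpha<2$ and $z=e^{i\pi/\alpha}$, then $\re z<0$ and, for $t>0$,
\begin{equation}\label{rdec}
r(t)=-\frac2\alpha\re(ze^{zt})-r_*(t),\qquad
r_*(t)=\frac{|\sin\pi\alpha|}\pi\int_0^\infty\frac{x^\alpha e^{-xt}\,dx}{x^{2\alpha}+2x^\alpha\cos\pi\alpha+1}.
\end{equation}
Thus, for $\alpha>1$, the kernel $r$ is bounded, $r(0)=0$, $r'\in L_1(\bR)$, and $\int t^\beta|r|\,dt<\infty$ for $0\le\beta<\alpha$.

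Since $r_m*(\cD^\alpha\phi+m\phi)=\phi$, bounded functions on $(-\infty,S)$ satisfy
\begin{equation}\label{equiv}
\cD^\alpha y+my=h\quad\Longleftrightarrow\quad y=r_m*h .
\end{equation}
In particular, \eqref{ode} is equivalent to $y=r*((1-a)y)$, and we always take the continuous representative of a solution. By \eqref{equiv} and \eqref{res}, $\cD^\alpha$ agrees with $\partial_t^\alpha$ on functions that vanish for $t<0$.

\begin{lemma}\label{lem_cpt}
Let $J$ be $\bR$ or $(-\infty,0]$. Suppose that $a_n,y_n$ are uniformly bounded on $J$ and that $y_n=e_n+r*((1-a_n)y_n)$ with $\sup_J|e_n|\to0$. Then, along a subsequence, $a_n\to a$ weakly-$*$ and $y_n\to y$ locally uniformly, and $y$ solves \eqref{ode} on $J$.
\end{lemma}

\begin{proof}
The functions $y_n-e_n$ are equicontinuous because $r\in L_1$. This gives the convergent subsequence. Along it $(1-a_n)y_n\to(1-a)y$ weakly-$*$, so we can pass to the limit in the equation.
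\end{proof}

\begin{lemma}\label{lem_cut}
Let $\alpha\in(1,2)$ and $y=r*h$ with $h\in L_\infty(\bR)$. Fix $\varphi\in C_c^\infty((-1,1))$ with $\varphi(0)=1$, and put $\varphi_R=\varphi(\cdot/R)$. Then $e_R:=\varphi_Ry-r*(\varphi_Rh)$ satisfies
\[
\|e_R\|_\infty\le NR^{-1}\|h\|_\infty,\qquad\|e_R\|_2\le NR^{-1/2}\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
We have $e_R(t)=\int r(s)(\varphi_R(t)-\varphi_R(t-s))h(t-s)\,ds$. Therefore $\|e_R\|_q\le\|h\|_\infty\|\varphi_R'\|_q\int s|r(s)|\,ds$ for $q=2,\infty$.
\end{proof}

The following unique continuation property is of a known type (cf.\ \cite{KJ}). We include its short proof.

\begin{lemma}\label{lem_ucp}
Let $\alpha\in(1,2)$, and let $y$ be a bounded solution of \eqref{ode} on $(-\infty,S)$ with $a$ bounded. If $y$ vanishes on an interval $(t_0,t_1)$, then $y\equiv0$.
\end{lemma}

\begin{proof}
On $(t_0,t_1)$ we also have $\cD^\alpha y=0$. By \eqref{tail},
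\[
\int_{-\infty}^{t_0}(t-s)^{-1-\alpha}y(s)\,ds=0,\qquad t_0<t<t_1 .
\]
Differentiate $n$ times at a point $t_*\in(t_0,t_1)$ and substitute $x=1/(t_*-s)$. It follows that all moments of $x^{\alpha-1}y(t_*-1/x)$ on the bounded interval $(0,1/(t_*-t_0))$ vanish. Hence $y=0$ on $(-\infty,t_0)$. Uniqueness for the Volterra equation $y=r*((1-a)y)$ then gives $y\equiv0$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop_green} and Theorem \ref{thm_theta}}

\begin{proof}[Proof of Proposition \ref{prop_green}]
By scaling, take $m=1$. If $\alpha\le1$, iterate \eqref{res} with $a'=\theta$. The terms of the resulting series are nonnegative and increase when $a$ is replaced by $1$. So $0\le G_a(t,s)\le r(t-s)\le N\kappa(t-s)$.

Let $\alpha>1$. We claim that there is $N_0=N_0(\alpha,\theta)$ such that
\begin{equation}\label{unif}
y=e+r*((1-a)y)\quad\Longrightarrow\quad\sup|y|\le N_0\sup|e|
\end{equation}
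for all bounded $y,e$ on any half-line $(-\infty,S')$ and all $a$ with values in $[1,\theta]$. Otherwise, after translation and normalization, there are solutions on $(-\infty,0]$ with $|y_n|\le1$, $|y_n(0)|\ge1/2$, and $\sup|e_n|\to0$. Lemma \ref{lem_cpt} yields a nonzero bounded solution $y$ of \eqref{ode} on $(-\infty,0]$ with $1\le a\le\theta$. Extend $a$ by $1$ for $t>0$. Then $r*((1-a)y1_{(-\infty,0)})$ is a bounded solution on $\bR$ that extends $y$. This makes $\theta$ resonant, which is a contradiction.

Now fix $s$, put $\beta=(1+\alpha)/2<\alpha$, and let $\eta\in(0,1]$. Set $w(t)=(1+\eta(t-s))^\beta$ and $Y(t)=w(t)G_a(t,s)$ for $t>s$, and $Y=0$ for $t\le s$. By \eqref{res} with $a'=1$, we have $Y=e+r*((1-a)Y)$, where
\[
e(t)=w(t)r(t-s)+\int_s^tr(t-\tau)\Big(\frac{w(t)}{w(\tau)}-1\Big)(1-a(\tau))Y(\tau)\,d\tau
\]
for $t>s$ and $e=0$ otherwise. Since $1\le w(t)/w(\tau)\le(1+\eta(t-\tau))^\beta$, on any bounded interval $(s,S')\subset(0,S)$ we get
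\[
\sup|e|\le N+\theta\sup|Y|\int_0^\infty|r(\tau)|\big((1+\eta\tau)^\beta-1\big)\,d\tau .
\]
The integral tends to $0$ with $\eta$ by dominated convergence. Choose $\eta$ so that it is at most $1/(2\theta N_0)$. Then \eqref{unif} gives $\sup|Y|\le2N_0N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_theta}]
For $\alpha\le1$, a bounded solution satisfies $y=r_\theta*((\theta-a)y)$. As $\|r_\theta\|_1=1/\theta$, we get $\|y\|_\infty\le(1-1/\theta)\|y\|_\infty$. This proves (i). In Steps 1--3, $\ep=\alpha-1\in(0,1)$.

\textbf{Step 1. The cotangent bound.}
Let $\theta$ be resonant, and dilate so that $|1-a|\le\delta:=(\theta-1)/(\theta+1)$. Note that $\inf_\tau|(i\tau)^\alpha+1|=\sin(\pi\alpha/2)$. Lemma \ref{lem_cut} with $h=(1-a)y$ and Plancherel's theorem give
\[
\|\varphi_Ry\|_2\le\frac\delta{\sin(\pi\alpha/2)}\|\varphi_Ry\|_2+NR^{-1/2}.
\]
Since $y\not\equiv0$, letting $R\to\infty$ forces $\delta\ge\sin(\pi\alpha/2)=\cos(\pi\ep/2)$. That is,
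\begin{equation}\label{cot}
\theta\ge\cot^2(\pi\ep/4)\ge\ep^{-2}.
\end{equation}

\textbf{Step 2. The exponential lower bound.}
Let $y\not\equiv0$ be a bounded solution with $1\le a\le\theta$. Let $g_\sigma(t)=t^{\sigma-1}e^{-t}1_{t>0}/\Gamma(\sigma)$ be the probability density with Laplace transform $(1+s)^{-\sigma}$. The derivative $y'=r'*((1-a)y)$ is bounded. Hence $\zeta:=g_{1-\ep}*(y+y')$ is bounded, and $y=g_\ep*\zeta$.

Stieltjes inversion gives
\[
1-\Big(\frac s{s+1}\Big)^\ep=\int_0^1\frac{\rho(x)}{s+x}\,dx,\qquad\rho(x)=\frac{\sin\pi\ep}\pi\Big(\frac x{1-x}\Big)^\ep,\qquad\int_0^1\rho=\ep .
\]
Consequently,
\[
s-s^\alpha(1+s)^{-\ep}=\int_0^1\Big(1-\frac x{s+x}\Big)\rho(x)\,dx
\]
is the Laplace transform of a measure $\mu$ of total variation at most $2\ep$. Thus $g_\ep*\cD^\alpha\phi=\phi'-\mu*\phi$ for test functions $\phi$, and \eqref{ode} becomes
\[
\zeta'=-ay+\mu*\zeta .
\]

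Normalize so that $\sup\zeta=\|\zeta\|_\infty=1$. Then $|y|\le1$, and $\zeta$ is Lipschitz with constant $L:=\theta+2\ep$. If $\zeta(t)>1-\eta$, then $\zeta(t-s)\ge-1-\eta+(2-Ls)_+$ for $s>0$. Integrating against $g_\ep$, we obtain
\[
y(t)\ge Q-\eta,\qquad Q:=\frac{2e^{-2/L}(2/L)^\ep}{\Gamma(2+\ep)}-1 .
\]
Suppose that $Q>2\ep$. Then for small $\eta>0$ we have $\zeta'\le-\eta$ a.e.\ on the nonempty open set $\{\zeta>1-\eta\}$. So $\zeta$ grows linearly as $t\to-\infty$, which is impossible. Hence $Q\le2\ep$.

By \eqref{cot}, $2/L\le2\ep$, and by log-convexity, $\Gamma(2+\ep)\le2^\ep$. Thus $Q\le2\ep$ implies $2L^{-\ep}\le e^{4\ep}$. Since $L\le3\theta$, we conclude that $\theta\ge2^{1/\ep}/(3e^4)\ge2^{1/\ep}/200$.

\textbf{Step 3. The upper bound.}
For $m\ge0$ consider the real continuous function
\[
P_m(t)=\sum_{n\text{ odd}}\frac{e^{i\pi nt}}{(i\pi n)^\alpha+m},\qquad P_m(t+1)=-P_m(t).
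\]
If $h$ is bounded and $h(t+1)=-h(t)$, then $y(t)=\int_0^1P_m(t-s)h(s)\,ds$ solves $\cD^\alpha y+my=h$. Comparing Fourier coefficients, we find
\begin{gather}
P_m(t)=P_0(t)-m\int_0^1P_0(t-s)P_m(s)\,ds,\label{Pm}\\
P_0'(t)=\frac1{\Gamma(\ep)}\sum_{j\ge0}(-1)^j(t+j)^{\ep-1}\in\Big[0,\frac{t^{\ep-1}}{\Gamma(\ep)}\Big],\qquad0<t<1.\notag
\end{gather}
Put $B=P_0(1)=-P_0(0)$. Then $\|P_0\|_\infty=B$ and
\begin{equation}\label{P0}
P_0(t)\le-B+|t|^\ep/\Gamma(\alpha),\qquad|t|\le1 .
\end{equation}

Moreover, $\sigma:=2B\Gamma(\alpha)=\sum_{j\ge0}(-1)^jc_j$, where $c_j=(j+1)^\ep-j^\ep$ is convex in $j$ and decreases to $0$. Therefore
\[
1=c_0\ge\sigma\ge\max\{c_0-c_1,\,c_0/2\}\ge\max\{1-\ep,\,1/2\}\ge4^{-\ep}.
\]
Choose
\[
w=e^{-1}(\sigma/2)^{1/\ep}\in\big[2^{-1/\ep}/(4e),\,1\big),\qquad m=\ep/(5B).
\]
By \eqref{P0}, $-P_0\ge B(1-e^{-\ep})\ge B\ep/2$ on $[-w,w]$. By \eqref{Pm}, $\|P_m\|_\infty\le5B/4$ and $\|P_m-P_0\|_\infty\le B\ep/4$. So $-P_m\ge B\ep/4$ on $[-w,w]$.

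By Jentzsch's theorem \cite{Je}, an integral operator with a positive continuous kernel on a compact interval has a positive eigenfunction. Thus there are a continuous $\phi>0$ and $\ell>0$ with
\[
-\int_0^wP_m(t-s)\phi(s)\,ds=\ell\phi(t),\qquad0\le t\le w.
\]
Evaluating at a minimum point of $\phi$ gives $\ell\ge wB\ep/4$. The function $y(t)=-\ell^{-1}\int_0^wP_m(t-s)\phi(s)\,ds$, $t\in\bR$, satisfies $y(t+1)=-y(t)$ and equals $\phi$ on $[0,w]$. Hence it solves \eqref{ode} with $a=m+\ell^{-1}1_{[0,w]+\mathbb Z}$, and
\[
\Theta(\alpha)\le1+\frac1{\ell m}\le1+\frac{20}{w\ep^2}\le\frac{220}{\ep^2}\,2^{1/\ep}.
\]

To see that $\Theta(\alpha)$ is resonant, take resonant numbers $\theta_n\to\Theta(\alpha)$ and corresponding solutions with $\|y_n\|_\infty=1$ and $|y_n(0)|\ge1/2$, and apply Lemma \ref{lem_cpt}. This completes the proof of (ii).

\textbf{Step 4. The limit $\alpha\uparrow2$.}
Now let $\ep=2-\alpha$ be small; all implied constants are absolute. In \eqref{rdec} we have $z=i-\pi\ep/4+O(\ep^2)$. The identities $r(0)=0$ and $\int r=1$ give $0\le r_*\le r_*(0)=O(\ep)$ and $\|r_*\|_1=2/\alpha-1=O(\ep)$.

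Let $a=1-\delta b$ with $|b|\le1$ and $0\le\delta\le3\ep$. We treat two cases at once:
\begin{itemize}
\item[(a)] $y$ is a bounded solution on $\bR$, and $Z(t)=\delta\int_{-\infty}^te^{z(t-s)}b(s)y(s)\,ds$;
\item[(b)] $y=G_a(\cdot,0)$ on $[0,\infty)$, and $Z(t)=e^{zt}+\delta\int_0^te^{z(t-s)}b(s)y(s)\,ds$.
\end{itemize}
Put $M(t)=\sup_{s\le t}|Z(s)|$. By \eqref{rdec}, $y=-\frac2\alpha\re(zZ)-\delta r_**(by)$ in case (a). In case (b) there is the additional term $-r_*$, and $M\ge1$. So in both cases
\[
Z'=zZ+\delta by,\qquad|y|\le2M,\qquad y=\im Z+O(\ep)M .
\]
Write $Z(t_0)=|Z(t_0)|e^{i\vartheta}$. Gronwall's inequality gives $M(t_0+\pi)\le2M(t_0)$, and hence
\begin{equation}\label{rot}
Z(t_0+s)=e^{is}Z(t_0)+O(\ep)M(t_0),\qquad0\le s\le\pi .
\end{equation}
Integrating $(|Z|^2)'=2|Z|^2\re z+2\delta by\re Z$, we arrive at
\begin{equation}\label{period}
|Z(t_0+\pi)|^2=|Z(t_0)|^2\Big(1-\frac{\pi^2\ep}2+\delta\int_0^\pi b(t_0+s)\sin(2s+2\vartheta)\,ds\Big)+E,
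\end{equation}
where $|E|\le C\ep^2M(t_0)^2$ with an absolute constant $C$.

In case (b), take $\delta=\pi^2\ep/4+(2C+1)\ep^2$. Define $b$ successively for $t_0=0,\pi,2\pi,\dots$ by $b(t_0+s)=\sgn\sin(2s+2\vartheta)$, so that the integral in \eqref{period} equals $2$. If $M(t_0)\le2|Z(t_0)|$, then $|Z(t_0+\pi)|^2\ge(1+\ep^2)|Z(t_0)|^2$. By \eqref{rot}, it follows that $M(t_0+\pi)\le2|Z(t_0+\pi)|$. By induction $Z$ is unbounded, and therefore so is $G_a(\cdot,0)$. Proposition \ref{prop_green} shows that $\Theta(\alpha)\le(1+\delta)/(1-\delta)$. Thus
\[
\delta_*:=\frac{\Theta(\alpha)-1}{\Theta(\alpha)+1}\le\frac{\pi^2\ep}4+O(\ep^2)\le3\ep .
\]
By (ii), case (a) occurs with $\delta=\delta_*$ and $y\not\equiv0$. Taking the supremum over $t_0$ in \eqref{period} gives $1\le1-\pi^2\ep/2+2\delta_*+C\ep^2$. Hence $\delta_*=\pi^2\ep/4+O(\ep^2)$, which is (iii).
\end{proof}

\section{A priori estimate}\label{sec_apriori}

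\subsection{Simple coefficients}
In this subsection $A=A(t)$ is bounded and measurable, and $b_i=c=0$. Let $G(t,s,\xi)$ be the Green function of the coefficient $\xi^TA(t)\xi$. Let $X_k$ be the space of bounded functions with spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ if $k\ge1$, and in $\{|\xi|\le2\}$ if $k=0$.

Choose $\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ for $1/2\le|\xi|\le2$, and set $\chi_k=\chi(2^{-k}\cdot)$ for $k\ge1$. Choose $\chi_0\in C_c^\infty(\{|\xi|<4\})$ equal to $1$ for $|\xi|\le2$. Define
\[
H_k(t,s,\cdot)=\cF^{-1}[\chi_kG(t,s,\cdot)].
\]

\begin{lemma}\label{lem_rep}
Let $g$ be jointly measurable, with $g(t)\in X_k$ and $\int_0^T\|g(t)\|_\infty dt<\infty$. Then $v=I^\alpha(\cL v+g)$ has exactly one solution in the same class, namely
\[
v(t)=\int_0^tH_k(t,s,\cdot)*g(s)\,ds .
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\cL$ is bounded on $X_k$, uniformly in $t$. So $(I^\alpha\cL)^n$ has norm at most $N^n/\Gamma(n\alpha+1)$ on the class in question, and the unique solution is $\sum_n(I^\alpha\cL)^nI^\alpha g$. The $n$th term is the integral over $s\in(0,t)$ of the multiplier with polynomial symbol $(-1)^nG^{(n)}(t,s,\xi)$ applied to $g(s)$. After division by $(t-s)^{\alpha-1}$, the series \eqref{series} converges uniformly in $t,s$ and locally uniformly in $\xi\in\mathbb C^d$, hence with all $\xi$-derivatives. So the kernels of the partial sums, multiplied by $\chi_k$, converge in $L_1(\bR^d)$, and the formula follows.
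\end{proof}

\begin{lemma}\label{lem_kernel}
Let $A=A(t)$ satisfy Assumption \ref{ass} with $\theta<\Theta(\alpha)$ and $n_0=1$. Put $\lambda_k=4^{k/\alpha}$. Then, for all $k\ge0$ and $0<s<t<T$,
\begin{equation}\label{kernel}
4^k|H_k(t,s,x)|\le N\lambda_k\kappa(\lambda_k(t-s))\,\frac{2^{kd}}{(1+2^k|x|)^{d+1}},
\end{equation}
where $N=N(d,\alpha,\nu,K,\theta,T)$.
\end{lemma}

\begin{proof}
Let $\tilde G(\cdot,\cdot,\eta)$ be the Green function of $\tilde a(\tau,\eta)=\eta^TA(\tau/\lambda_k)\eta$ on $(0,\lambda_kT)$. By scaling,
\[
4^kG(t,s,2^k\eta)=\lambda_k\tilde G(\lambda_kt,\lambda_ks,\eta).
\]
For $k\ge1$ and $1/4\le|\eta|\le4$, the values of $\tilde a(\cdot,\eta)$ lie in $[m,m\theta]$ for some $m\in[\nu/16,16K]$. Proposition \ref{prop_green} then gives $|\tilde G(\tau,\sigma,\eta)|\le N\kappa(\tau-\sigma)$. For $k=0$ and $|\eta|\le4$, the same bound follows from \eqref{series}, with $N$ depending on $T$.

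Differentiating \eqref{res}, we obtain
\[
\partial_{\eta_j}\tilde G=-\tilde G\circ(\partial_{\eta_j}\tilde a)\tilde G .
\]
By induction, each $D_\eta^\beta\tilde G$ is a finite sum of compositions of copies of $\tilde G$ with bounded functions of time. So \eqref{kk} yields $|D^\beta_\eta\tilde G(\tau,\sigma,\eta)|\le N\kappa(\tau-\sigma)$ for $|\beta|\le d+1$ on the same sets of $\eta$. Integrating by parts $d+1$ times in the inverse Fourier transform proves \eqref{kernel}.
\end{proof}

\begin{lemma}\label{lem_simple}
Under the hypotheses of Lemma \ref{lem_kernel}, for every $f\in\bL^\gamma_{p,\omega}(T)$, equation \eqref{eq} has exactly one solution $u\in\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$. For each $\mu\ge0$ and a.e.\ $t$,
\begin{equation}\label{pointwise}
e^{-\mu t}\|u(t)\|_{\Lambda^{\gamma+2}}\le N\bM F_\mu(t),\qquad F_\mu(s):=e^{-\mu s}\|f(s)\|_{\Lambda^\gamma},
\end{equation}
with $N$ independent of $\mu$.
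\end{lemma}

\begin{proof}
Let $v_k$ be given by Lemma \ref{lem_rep} with $g=\Delta_kf$. Since $e^{-\mu t}\le e^{-\mu s}$ for $s<t$, \eqref{kernel} and \eqref{max} imply
\[
e^{-\mu t}2^{k(\gamma+2)}\|v_k(t)\|_\infty\le N\int_0^t\lambda_k\kappa(\lambda_k(t-s))F_\mu(s)\,ds\le N\bM F_\mu(t).
\]
Hence $u=\sum_kv_k$ satisfies \eqref{pointwise}. The series and its first two spatial derivatives converge in the norm $\int_0^T\|\cdot\|_\infty dt$, so $u=I^\alpha(\cL u+f)$. Any solution has $\Delta_ku=v_k$ by Lemma \ref{lem_rep}, which gives uniqueness.
\end{proof}

\subsection{General coefficients}
Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and write $\zeta^y_\delta(x)=\zeta((x-y)/\delta)$. We need three standard inequalities (cf.\ \cite[Section 4.2]{CR}), valid for $\gamma>0$, $\gamma<\sigma<\gamma+2$, and $\eta>0$:
\begin{gather}
\|gh\|_{\Lambda^\gamma}\le N(\|g\|_\infty\|h\|_{\Lambda^\gamma}+\|g\|_{\Lambda^\gamma}\|h\|_\infty),\label{prod}\\
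\|h\|_{\Lambda^\gamma}\le N(\delta)\sup_{y\in\mathbb Q^d}\|\zeta_\delta^yh\|_{\Lambda^\gamma},\qquad
\|h\|_{\Lambda^\sigma}\le\eta\|h\|_{\Lambda^{\gamma+2}}+N(\eta)\|h\|_{\Lambda^\gamma}.\label{loc}
\end{gather}

\begin{lemma}\label{lem_apriori}
Let Assumption \ref{ass} hold with $\theta<\Theta(\alpha)$ and $n_0=1$. Then every solution $u\in\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$ of \eqref{eq} satisfies \eqref{est}.
\end{lemma}

\begin{proof}
Let $\gamma_0=\min\{\gamma,1/2\}$, $\sigma=\gamma+2-\gamma_0/2$, and $\delta\in(0,1)$. The function $u^y=\zeta^y_\delta u$ solves $\partial_t^\alpha u^y=a_{ij}(t,y)D_{ij}u^y+f^y$, where
\begin{align*}
f^y={}&\zeta^y_{2\delta}\,(a_{ij}-a_{ij}(t,y))D_{ij}u^y+\zeta^y_\delta(f+b_iD_iu+cu)\\
&-2a_{ij}D_iu\,D_j\zeta^y_\delta-a_{ij}u\,D_{ij}\zeta^y_\delta .
\end{align*}
The factor $\zeta^y_{2\delta}(a_{ij}-a_{ij}(t,y))$ is bounded by $N\delta^{\gamma_0}$, and its $\Lambda^\gamma$ norm is at most $N(\delta)$. Put $U(t)=\sup_{y\in\mathbb Q^d}\|u^y(t)\|_{\Lambda^{\gamma+2}}$, so that $U\le N(\delta)\|u\|_{\Lambda^{\gamma+2}}$. Since $\sigma>\max\{2,\gamma+1\}$, \eqref{prod} gives
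\[
\|f^y(t)\|_{\Lambda^\gamma}\le N\delta^{\gamma_0}U(t)+N(\delta)\big(\|f(t)\|_{\Lambda^\gamma}+\|u(t)\|_{\Lambda^\sigma}\big).
\]

Write $\|v\|_{\gamma,\mu}=\|e^{-\mu t}v\|_{\bL^\gamma_{p,\omega}(T)}$. The matrix $A(\cdot,y)$ satisfies the hypotheses of Lemma \ref{lem_simple}. Apply \eqref{pointwise} to $u^y$, take the supremum over $y\in\mathbb Q^d$, and use the boundedness of $\bM$. This gives
\[
\|e^{-\mu t}U\|_{L_p(\omega dt)}\le N\delta^{\gamma_0}\|e^{-\mu t}U\|_{L_p(\omega dt)}+N(\delta)\big(\|f\|_{\gamma,\mu}+\|u\|_{\sigma,\mu}\big).
\]
Fix $\delta$ with $N\delta^{\gamma_0}\le1/2$. By \eqref{loc} and the equation,
\[
\|\partial_t^\alpha u\|_{\gamma,\mu}+\|u\|_{\gamma+2,\mu}\le N\big(\|f\|_{\gamma,\mu}+\|u\|_{\gamma,\mu}\big),
\]
with $N$ independent of $\mu$. By \eqref{Ialpha}, $\|u\|_{\gamma,\mu}\le N\mu^{-\alpha}\|\partial_t^\alpha u\|_{\gamma,\mu}$, so this term can be absorbed for a fixed large $\mu$. Since $e^{-\mu T}\le e^{-\mu t}\le1$, we obtain \eqref{est}.
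\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_solv}

\textbf{Step 1. Part (i) for $n_0=1$.}
The operators $\tau\cL+(1-\tau)\nu\Delta$, $\tau\in[0,1]$, satisfy Assumption \ref{ass} with the same $\theta$ and with uniform constants. Lemma \ref{lem_simple} gives solvability at $\tau=0$. Lemma \ref{lem_apriori} and the method of continuity give it at $\tau=1$.

When the coefficients are strongly measurable, the method of continuity can be run in the closed subspaces of strongly measurable functions. So it suffices to check the last assertion of (i) for $\cL=\nu\Delta$. In that case $H_k$ depends on $t,s$ only through $t-s$. If $f=\phi(t)h(x)$ with $\phi\in C_c^\infty((0,T))$ and $h\in\Lambda^\gamma$, then \eqref{kernel} gives
\[
\|u(t)-u(t')\|_{\Lambda^{\gamma+2}}\le N|t-t'|\,\|\phi'\|_\infty\|h\|_{\Lambda^\gamma}.
\]
For $p<\infty$, such $f$ span a dense subspace of the strongly measurable elements of $\bL^\gamma_{p,\omega}(T)$, and the assertion follows from \eqref{est}. The case $p=\infty$ follows from the case $p=2$, $\omega\equiv1$, by uniqueness.

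\textbf{Step 2. Part (ii) for $n_0=1$.}
By Bernstein's inequality, Lemma \ref{lem_rep} applies to $g=\Delta_kf$. Let $v_k$ be the resulting function. Every solution satisfies $\Delta_ku=v_k$, which proves uniqueness. By \eqref{kernel},
\[
4^k|v_k|\le N\bM_t\bM_x(\Delta_kf),
\]
where $\bM_t$ and $\bM_x$ are the maximal operators in $t$ and $x$.

Both operators are bounded on $L_p(\omega dt;L_q(\bR^d;\ell_2))$. For $\bM_x$ this is the Fefferman--Stein inequality. For $\bM_t$ it follows from the weighted version of that inequality \cite{AJ} when $p=q$, and then for all $p$ by Rubio de Francia's extrapolation theorem; see \cite{Gr}. By the Littlewood--Paley characterizations of $L_q$ and $W^2_q$, the series $u=\sum_kv_k$ converges in $L_p(\omega dt;W^2_q)$, and its norm is at most $N\|f\|_{L_p(\omega dt;L_q)}$. It solves \eqref{eq}, and the equation then bounds $\partial_t^\alpha u$.

\textbf{Step 3. General $n_0$.}
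The following argument applies to both parts. For each $j$ fix $s_j\in(T_{j-1},T_j)$, and define $\cL^j$ by replacing $A(t,x)$ with $A(s_j,x)$ for $t\notin(T_{j-1},T_j)$. Steps 1 and 2 apply to $\cL^j$.

Put $f^0=f$. Successively, let $u^j$ solve $\partial_t^\alpha u^j=\cL^ju^j+f^{j-1}$, and set $f^j=(\cL-\cL^j)u^j$. If $f^{j-1}=0$ on $(0,T_{j-1})$, then $u^j=0$ there by uniqueness, and so $f^j=0$ a.e.\ on $(0,T_j)$. Thus $f^{n_0}=0$. Since $(\partial_t^\alpha-\cL)u^j=f^{j-1}-f^j$, the sum $u=\sum_ju^j$ solves \eqref{eq} and has the asserted properties.

Finally, suppose that $f=0$ and that a solution $u$ vanishes on $(0,T_{j-1})$. Then $\partial_t^\alpha u=\cL^ju$ on $(0,T_j)$, so $u$ vanishes on $(0,T_j)$. Uniqueness follows by induction. \qed

\section{Proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

In this section $\alpha\in(1,2)$, $\lambda_n=4^{n/\alpha}$, and $t_n=T/(n+1)$. For $n\ge1$, the function $\Delta_k\cos(2^nx_1)$ equals $\cos(2^nx_1)$ if $k=n$ and vanishes otherwise.

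\subsection{The critical case}
By Theorem \ref{thm_theta}, there is a bounded solution $y$ of \eqref{ode} with $y(0)=1$ and a coefficient $a_*:\bR\to[1,\Theta(\alpha)]$. Apply Lemma \ref{lem_cut} with $h=(1-a_*)y$ and $R=n$, and set $y_n=r*(\varphi_nh)=\varphi_ny-e_n$. Then $y_n=0$ for $t\le-n$, and
\[
\cD^\alpha y_n+a_*y_n=g_n:=(1-a_*)e_n,\qquad\|g_n\|_\infty\le N/n .
\]
For large $n$ we also have $y_n\ge1/2$ on a fixed interval $[0,c_0]$ with $0<c_0<1$.

For large $n$, the intervals $J_n=(t_n,t_n+2n/\lambda_n)$ are disjoint and lie in $(0,T)$. The map $\tau_n(t)=\lambda_n(t-t_n)-n$ sends $J_n$ onto $(-n,n)$. Define $a(t)=a_*(\tau_n(t))$ on these $J_n$, and $a=1$ elsewhere. Let $Y_n$ solve
\[
\partial_t^\alpha Y_n+4^naY_n=F_n:=4^ng_n(\tau_n(t))1_{J_n}(t)\quad\text{on }(0,T).
\]
Then $Y_n=y_n\circ\tau_n$ on $J_n$. In particular, $Y_n\ge1/2$ on a subinterval $J_n'$ of length $c_0|J_n|/(2n)$.

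If $p<\infty$, then $\omega\in A_{p_1}$ for some $p_1\in(1,p)$, and so $\omega(J_n)\le Nn^{p_1}\omega(J_n')$; see \cite{Gr}. Therefore
\begin{equation}\label{ratio}
\frac{4^n\|Y_n\|_{L_p(\omega dt)}}{\|F_n\|_{L_p(\omega dt)}}\ge\frac nN\Big(\frac{\omega(J_n')}{\omega(J_n)}\Big)^{1/p}\ge\frac{n^{1-p_1/p}}N\to\infty .
\end{equation}
If $p=\infty$, the quotient is at least $n/N$.

The functions $u_n=Y_n(t)\cos(2^nx_1)$ and $f_n=F_n(t)\cos(2^nx_1)$ satisfy \eqref{model}. The left side of \eqref{ratio} equals $\|u_n\|_{\bL^{\gamma+2}_{p,\omega}(T)}/\|f_n\|_{\bL^\gamma_{p,\omega}(T)}$. Solutions of \eqref{model} are unique by Lemma \ref{lem_rep}. If every strongly measurable $f\in\bL^\gamma_{p,\omega}(T)$ had a solution in $\bH^{\alpha,\gamma+2}_{p,\omega,0}(T)$, the solution operator would be bounded by the closed graph theorem. This contradicts \eqref{ratio}.

For \eqref{estq}, fix a nonzero $\phi\in C_c^\infty(\bR^d)$ and consider $u=u_n\phi(x/R)$. For fixed $n$, the terms in which a derivative falls on $\phi(x/R)$ have norm $O(R^{d/q-1})$, whereas $\|\cos(2^nx_1)\phi(x/R)\|_q$ is of order $R^{d/q}$. Hence, as $R\to\infty$, the quotient
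\[
\|D_{11}u\|_{L_p(\omega dt;L_q)}\big/\|\partial_t^\alpha u-a\Delta u\|_{L_p(\omega dt;L_q)}
\]
tends to the left side of \eqref{ratio}. This proves (i).

\subsection{The supercritical case}

\begin{lemma}\label{lem_growth}
Let $\theta>\Theta(\alpha)$. There are a measurable $a^\circ:(0,\infty)\to[1,\theta]$, a bounded $F$, and $c_1>0$ such that the solution of $\partial_t^\alpha Y+a^\circ Y=F$ satisfies $\int_0^R|Y|\,dt\ge e^{c_1R}$ for all large $R$.
\end{lemma}

\begin{proof}
Call $y$ \emph{admissible} if it is bounded near $-\infty$ and solves $y=r*((1-a)y)$ for some measurable $a$ with values in $[1,\theta]$. An admissible function on $(-\infty,0]$ has a unique continuation to $\bR$ for each choice of $a$ on $(0,\infty)$.

After a dilation, there is a nonzero bounded solution $y_*$ on $\bR$ whose coefficient $a_*$ takes values in $[1+\eta,\theta-\eta]$ for some $\eta>0$. Put $v(t)=y_*(-t)$ and $b(t)=1-a_*(-t)$. Then $v$ solves the adjoint equation
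\begin{equation}\label{adj}
v(s)=\int_s^\infty r(t-s)b(t)v(t)\,dt .
\end{equation}

\textbf{Step 1.}
We show that every nonzero admissible $y$ on $(-\infty,0]$ has an unbounded admissible continuation. Let $h=(1-a)y$ on $(-\infty,0]$. For $t>0$, continue $y$ by solving
\[
y=r*h,\qquad h=by+\eta\,(\sgn v)\,|y| .
\]
This Volterra equation has a globally Lipschitz nonlinearity, so it has a global continuous solution. The solution is admissible, with $a=1-b-\eta\sgn(vy)$ on $(0,\infty)$. Define
\[
\Phi(\tau)=\int_{-\infty}^\tau\int_\tau^\infty b(t)v(t)\,r(t-s)\,h(s)\,dt\,ds .
\]
The integral converges absolutely because $\int t|r(t)|\,dt<\infty$. The value $\Phi(0)$ does not depend on the continuation. Replacing $v$ by $-v$ at the outset if necessary, we may assume that $\Phi(0)\ge0$. By \eqref{adj}, $\Phi$ is locally absolutely continuous and
\[
\Phi'=vh-bvy=\eta|vy|\quad\text{a.e.\ on }(0,\infty).
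\]
By Lemma \ref{lem_ucp}, the open sets $\{v\ne0\}$ and $\{y\ne0\}$ are dense. Hence $\Phi(\tau)\ge\Phi(1)>0$ for $\tau\ge1$.

Suppose that $y$ is bounded. Then $\Phi$ is bounded, so $vy\in L_1(0,\infty)$. By Lemma \ref{lem_cpt}, along a subsequence, $y(\cdot+n)\to y_\infty$ and $v(\cdot+n)\to v_\infty$ locally uniformly. The functions $y_\infty$ and $v_\infty(-\,\cdot)$ are bounded solutions of equations of the form \eqref{ode}, and $v_\infty y_\infty\equiv0$. By Lemma \ref{lem_ucp}, one of them is identically zero. Dominated convergence now gives, along the subsequence,
\[
|\Phi(n)|\le N\int_{-\infty}^0\int_0^\infty|v(t+n)|\,|r(t-s)|\,|y(s+n)|\,dt\,ds\to0 .
\]
This contradicts $\Phi(n)\ge\Phi(1)>0$.

\textbf{Step 2.}
Let $\mathcal Y$ be the set of admissible $y$ on $(-\infty,0]$ with $\sup|y|=|y(0)|=1$. It is not empty: continue $y_*|_{(-\infty,0]}$ by Step 1, stop when $|y|$ first reaches $2\|y_*\|_\infty$, then translate and normalize. We claim that there is $L$ such that every $y\in\mathcal Y$ has an admissible continuation with $\max_{[0,L]}|y|>2$.

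If not, choose $y_n\in\mathcal Y$, with coefficients $a_n$, for which this fails with $L=n$. By Lemma \ref{lem_cpt}, a subsequence converges to some $y\in\mathcal Y$. By Step 1, there are a coefficient on $(0,\infty)$ and a number $L$ such that the continuation of $y$ satisfies $\max_{[0,L]}|y|>2$. Continue each $y_n$ with this same coefficient. On $[0,L]$ these continuations solve one Volterra equation, with the free terms
\[
\int_{-\infty}^0r(t-s)(1-a_n(s))y_n(s)\,ds .
\]
The free terms are equicontinuous and converge pointwise, hence uniformly on $[0,L]$, to the corresponding term for $y$. So $y_n\to y$ uniformly on $[0,L]$, which is a contradiction.

\textbf{Step 3.}
Start with an element of $\mathcal Y$. Continue it by Step 2 until $|y|$ first equals $2$, then translate, normalize, and repeat. In the original variables we obtain times $0=s_0<s_1<\cdots$ with
\[
s_{j+1}-s_j\le L,\qquad\sup_{t\le s_j}|y(t)|=|y(s_j)|=2^j .
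\]
Since $|y'|\le\theta\|r'\|_12^{j+1}$ on $(-\infty,s_{j+1})$, the gaps $s_{j+1}-s_j$ are bounded below. So $y$ is admissible on all of $\bR$, with some coefficient $a^\circ$, and $\max_{[0,R]}|y|\ge2^{R/L-1}$.

The function $y_-=r*((1-a^\circ)y1_{(-\infty,0)})$ is bounded. The difference $Y=y-y_-$ vanishes for $t\le0$ and satisfies
\[
\partial_t^\alpha Y+a^\circ Y=F:=(1-a^\circ)y_-\quad\text{on }(0,\infty).
\]
As $r\in L_1\cap L_\infty$, we have $\max_{[0,R]}|Y|\le N(1+\int_0^R|Y|\,dt)$. The lemma follows.
\end{proof}

We can now prove (ii). Take $a^\circ$, $F$, and $Y$ from Lemma \ref{lem_growth}, and fix $\beta\in(1,2/\alpha)$. For $n\ge1$ and $t\in J_n:=(t_n,t_{n-1})$, define
\[
a(t)=a^\circ(\lambda_n(t-t_n)),\qquad f(t,x)=e^{-2^{\beta n}}F(\lambda_n(t-t_n))\cos(2^nx_1).
\]
At the points $t_n$, set $a=1$ and $f=0$. Since $\beta>1$, the function $f$ is bounded on every set $(0,T)\times\{|\im x|\le R\}$.

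Suppose that a function $u$ as in (ii) exists, and let $n$ be so large that $J_n\subset(0,T')$. Apply $\Delta_n$ to the equation. The function $\Delta_nf$ vanishes for $t<t_n$, so the uniqueness in Lemma \ref{lem_rep} gives
\[
\Delta_nu(t,x)=4^{-n}e^{-2^{\beta n}}Y(\lambda_n(t-t_n))\cos(2^nx_1),\qquad t\in J_n .
\]
Consequently, for large $n$,
\[
\int_{J_n}\|u(t)\|_{\Lambda^\sigma}\,dt\ge2^{(\sigma-2)n}\lambda_n^{-1}\exp\Big(\frac{c_1T\,2^{2n/\alpha}}{n(n+1)}-2^{\beta n}\Big).
\]
The right side tends to infinity because $\beta<2/\alpha$. This contradicts the integrability of $\|u(t)\|_{\Lambda^\sigma}$ and completes the proof of Theorem \ref{thm_sharp}. \qed

\end{document}
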